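# A Parameter-Free Dispersion Relation for Waves on a Torus of Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dispersion relation of a liquid ring in a shallow V-shaped groove from the linearized Euler equations with gravity, surface tension and moving contact lines. One equation, with no adjustable constant, gives the varicose, sinuous and sloshing branches, so far described by separate semi-empirical laws. For a ring much wider than the capillary length, we prove linear stability and an error bound that is uniform in the azimuthal order. The bound is of second order in the wave number when the groove slope is comparable to the flatness of the ring. The effective surface tension is obtained in closed form, and the sloshing speed is shown to be set by the puddle thickness.

*Introduction.—* A liquid ring normally closes its hole or breaks up, but it can be held by a solid core [1] or a shaped substrate [2,3]. Novkoski, Falcon and Pham [3] stabilized one in a superhydrophobic groove and measured its varicose (*V*), sinuous (*S*) and sloshing (*Sl*) branches. They described each by a different formula, using a fitted surface tension σ_eff = 60 mN/m and a sloshing speed √(gR_c sin α). Their *V* law was later used to model solitons [4].

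The closest theories treat other geometries. Straight liquid cylinders in a wedge were studied in Refs. [5,6], where the shape function and sloshing cutoffs are computed numerically. Contour waves of a puddle on a flat plate were attributed to a line tension by Noblin, Buguin and Brochard-Wyart [7]. Gravity waves trapped on a slope go back to Stokes [8]. To our knowledge, the spectrum of the grooved torus has not been derived, and the line-tension description has no error estimate.

Here we reduce the three-dimensional problem to one radial equation and bound the error. Proofs are in the Supplemental Material.

*Setup.—* The substrate is z = b(r) = |r − R_c| tan α. The liquid is inviscid, and its contact lines move freely at a fixed angle Θ ∈ (0,π). Let ℓ = √(σ/ρg). Equations (1) and (2) use the units ℓ and √(ℓ/g).

At rest the pressure is ζ = P − z. The meridian Σ of the free surface has arc length s, normal (sin ψ, cos ψ) and curvature κ, with

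$$r_s=\cos\psi,\qquad \zeta_s=\sin\psi,\qquad \kappa=\psi_s=\zeta-\frac{\sin\psi}{r}.\tag{1}$$

It starts at a crest, where ψ = 0 and ζ = ζ₀ > 0. It ends on each side when |ψ| first reaches Θ − α, at the contact radii r_i and r_o. The index j = i, o labels the inner and outer sides, and ∂_ν is the outward derivative at an end.

Consider a mode proportional to cos(mθ) cos(ωt), with normal displacement ξ. Its displacement potential φ is harmonic in the liquid, whose section is Ω, and has no flux through the substrate. On Σ it satisfies [9]

$$\partial_n\phi=\xi,\qquad L_m\xi=\omega^2\phi,\qquad \partial_\nu\xi=\kappa\cot\Theta\,\xi\ \text{ at both ends},\tag{2}$$

$$L_m\xi=-\frac{(r\xi_s)_s}{r}+\Big(\frac{m^2-\sin^2\psi}{r^2}+\cos\psi-\kappa^2\Big)\xi .$$

We order the frequencies ω_{m,n} increasingly: n = 0 is *V*, n = 1 is *S*, and n ≥ 2 is *Sl*_{n−1}. By convention ω_{0,0} = 0.

*Dispersion relation.—* A wide torus is a puddle with two rounded rims. Its thickness and its line tension per unit thickness are [7]

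$$h_0=2\ell\sin\frac\Theta2,\qquad \sigma_*=\frac{2\sigma}{3}\,\frac{1-\cos^3(\Theta/2)}{\sin(\Theta/2)}.\tag{3}$$

Let h(r) = P − b(r). We replace each rim by a vertical wall at r = a_j, placed so that a layer of depth h holds the true volume on that side of the crest. This choice, analogous to Gibbs's dividing surface, cancels the first-order error. With ε = ℓ/R_c,

$$h(a_{o,i})=h_0\pm\frac{\sigma_*}{\rho g\,a_{o,i}}+O(\varepsilon^2\ell).\tag{4}$$

For Θ > π/2, each wall lies inside the visible border by d + O(εℓ), where

$$d=\ell\Big[\sqrt2+\ln\tan\frac\pi8-\ln\tan\frac\Theta4-\cos\frac\Theta2\Big].$$

The visible width W therefore fixes w = a_o − a_i ≃ W − 2d. Equation (4) then fixes the depth and the position of the ring.

The reduced problem for the potential f(r) is

$$-\frac gr(rhf')'+\frac{ghm^2}{r^2}f=\hat\omega^2f,\qquad \hat\omega^2f=G_j\,\partial_\nu f\ \text{ at } r=a_j,\tag{5}$$

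$$G_j=g\tan\alpha+\frac{\sigma_*}{\rho}\,\frac{m^2-1}{a_j^2}.$$

On each cone, write h = H(1 − x) with x = r/r_\*. Then f = x^m y solves the confluent Heun equation

$$y''+\Big(\frac{2m+1}{x}+\frac1{x-1}\Big)y'+\frac{m-\beta x}{x(x-1)}\,y=0,\qquad\beta=\frac{\hat\omega^2r_*^2}{gH},$$

or Bessel's equation if the extrapolated depth H vanishes. Let f₁ and f₂ be the solutions with (f, f′) = (1,0) and (0,1) at R_c. Set B_j f = ω̂²f(a_j) − G_j∂_ν f(a_j). All branches are roots ω̂_{m,n} of

$$\boxed{(B_of_1)(B_if_2)-(B_of_2)(B_if_1)=0.}\tag{6}$$

**Theorem.** Fix Θ ∈ (0,π), γ ∈ (0,1) and an integer N. Assume that:

1. the radius of the hole, R_c − r_i and r_o − R_c are at least γR_c, and r_o ≤ R_c/γ;
2. α ≤ ε/γ;
3. σ_\*/(ρa_i²) ≤ (1 − γ) g tan α.

There are constants k₀ and C, depending only on Θ, γ and N, with the following property. If ε ≤ k₀, the torus is linearly stable for every m. Moreover, if k = (m+1)ε ≤ k₀, n ≤ N and (m,n) ≠ (0,0), then

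$$\left|\frac{\omega_{m,n}^2}{\hat\omega_{m,n}^2}-1\right|\le CE,\qquad E=k^2+\frac{\varepsilon k^2}{\alpha+k^2}.\tag{7}$$

When α is comparable to ε, as in Ref. [3], E is of order k². The bound is uniform in m, so it covers the crossover from gravity to capillary waves. Assumption 3 says that the slope resists the closing of the hole.

*V mode.—* The two lowest branches also have an elementary form. Put g_j = G_j/a_j and L = ln(a_o/a_i). With relative error O(k + α/k),

$$\omega^2_{S,V}=\frac m2\Big[(g_o+g_i)\coth mL\pm\sqrt{(g_o+g_i)^2\coth^2mL-4g_og_i}\,\Big].\tag{8}$$

When mL ≪ 1 and gravity dominates, the lower root is ω_V = mΩ_φ, with

$$\Omega_\varphi^2=\frac{gL\tan\alpha}{a_o+a_i}\simeq\frac{gw\tan\alpha}{2R_c^2}.$$

This is the law of Ref. [3], with w in place of W. When mL ≫ 1,

$$\omega_V^2\simeq\frac m{a_o}\Big[g\tan\alpha+\frac{\sigma_*}{\rho}\frac{m^2-1}{a_o^2}\Big].\tag{9}$$

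The long-wave effective surface tension is thus σ_\*, which tends to 2σ/3 as Θ → π.

*S mode.—* The upper root of Eq. (8) has the cutoff

$$(\omega_0^S)^2=\frac{g_o+g_i}{L}\Big|_{m=0}\simeq\frac{2g\tan\alpha}{w}.$$

Ref. [3] has π²/4 and W in place of 2 and w. The two frequencies differ by about 5% at most over the measured widths, because the rims make w smaller than W.

For mL ≫ 1, ω_S is given by Eq. (9) with a_i in place of a_o. The *S* branch therefore contains a gravity term linear in m, which is absent from the law of Ref. [3].

*Sloshing modes.—* For fixed m and α ≪ ε, the remaining branches obey

$$\omega_{Sl_l}^2=gh_0\Big[\frac{l^2\pi^2}{w^2}+\frac{m^2-1/4}{\bar r^2}\Big]\tag{10}$$

for some r̄ ∈ [a_i, a_o], with relative error O(α/ε). This yields the observed inverse-width scaling of the cutoffs.

The speed is c = √(gh₀), which depends on neither R_c nor α. The expression √(gR_c sin α) of Ref. [3] works because, in that apparatus, R_c sin α = 5.5 mm and h₀ = 5.4 mm nearly coincide. A groove of another radius would distinguish the two.

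*Thin torus.—* Equation (5) describes a string carrying a mass at each end. Its eigenvalues are simple, and its n-th mode has n nodes [10]. The outward displacement of rim j is ω̂²f(a_j)/G_j. Even branches are thus varicose and odd branches sinuous.

The two borders are coupled while mL ≲ 1. For larger m, the *V* mode of Eq. (8) lives on the outer border and the *S* mode on the inner one. The amplitude at the opposite border falls as (a_i/a_o)^m. This accounts for the asymmetry between the two measured spectra.

*Polygons.—* Take σ = 72 mN/m, Θ = 165°, α = 4.5° and R_c = 7 cm. Then σ_\* = 48 mN/m and d = 1.4 mm. For W = 3 cm, a_i = 55.5 mm and a_o = 82.6 mm. Equation (8) gives:

| *V* order m | 11 | **12** | 13 |
|---|---|---|---|
| Frequency (Hz) | 2.34 | **2.56** | 2.80 |

| *S* order m | 7 | **8** | 9 |
|---|---|---|---|
| Frequency (Hz) | 2.23 | **2.55** | 2.89 |

Forcing at 2.5 Hz should select a dodecagon outside and an octagon inside, which is the pattern reported in Ref. [3]. The *S* branch starts at 1.21 Hz, and the inner border was seen to leave the *V* branch above 1.2 Hz.

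The other predictions compare as follows with the laws that describe those data:

| Quantity | This work | Laws of Ref. [3] |
|---|---|---|
| Ω_φ (s⁻¹), W = 1.5 and 3 cm | 0.99, 1.49 | 1.09, 1.54 |
| ω₀^S (s⁻¹), W = 1.5 and 3 cm | 11.2, 7.6 | 11.2, 7.9 |
| c (m/s) | 0.230 | 0.232 |

These are consistency checks only. We have not evaluated C, and the elementary forms drop terms of relative size w tan α/(2h₀), up to 0.2 in the experiment. The fitted σ_eff lies between σ_\* and σ. This may reflect short waves, which the theorem does not cover.

*Conclusion.—* The three families of waves on a wide torus are the roots of one equation, derived from the Euler equations with a proved error bound and no fitted quantity. Viscosity, contact-angle hysteresis, wavelengths comparable to ℓ and rings only a few ℓ wide remain outside the result.

## Supplemental Material

We set ℓ = g = ρ = σ = 1, ϱ = r/R_c, G = α + k² and λ = ω². We write X ≲ Y for X ≤ CY, and X ≍ Y when both X ≲ Y and Y ≲ X. The assumptions give ϱ ≍ 1, α ≳ ε², G_j ≍ G and k² ≤ G ≲ k. A subscript j on ϱ, h or a test function denotes its value at a_j.

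### A. Equilibrium

While |sin ψ| ≤ 2ζ, Eq. (1) gives κ = ζ(1 + O(ε)). Hence ζ dζ = (1 + O(ε)) sin ψ dψ, and

$$\zeta^2=\zeta_0^2+4\sin^2(\psi/2)\,(1+O(\varepsilon)).$$

This restores |sin ψ| < 2ζ, so it holds on all of Σ. In particular κ > 0 and Ω is convex.

Each side has length (1 + O(ε)) ln(1/ζ₀) + O(1). Thus ζ₀ is exponentially small in 1/ε, and we drop terms proportional to it. Since κ ≳ |ψ|, the quantities ψ, ζ and κ decay exponentially with distance from the contact lines. At those lines κ and ζ equal h₀ + O(ε). On each side,

$$\int\sin^2\psi\,ds=\int_0^\Theta\frac{\sin^2\psi\,d\psi}{2\sin(\psi/2)}+O(\varepsilon)=h_0\sigma_*+O(\varepsilon).\tag{A1}$$

The identity (r sin ψ)_s = rζ cos ψ turns the definition of a_j into $|\int_{a_j}^{r_j}hr\,dr|=r_j\sin(\Theta-\alpha)$. The wall therefore lies inside the contact line, with

$$h_0|r_j-a_j|=\sin\Theta+O(\varepsilon).\tag{A2}$$

Integrate (ζ²/2 + cos ψ)_s = sin²ψ/r, and use ζ = h at the contact line. With (A1) and (A2), this gives Eq. (4). Integrating dr = cos ψ dψ/κ gives d.

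Such equilibria exist. Integrate Eq. (1) from a crest at a large radius r₀ with ζ₀ = e^{−r₀/2}, and pass the two cones through the endpoints. Their heights differ by O(ε), so the cones meet within O(ε/α) of the midpoint. Assumptions 1 and 3 then hold once α/ε² exceeds a fixed constant.

### B. Energies and stability

Define

$$\langle u,v\rangle=\int_\Sigma uv\,\varrho\,ds,\qquad K(v)=\int_\Omega\Big(|\nabla v|^2+\frac{m^2v^2}{r^2}\Big)\varrho\,dr\,dz,$$

$$Q(\xi,y)=\langle L_m\xi,y\rangle+\sum_{\rm ends}\varrho\,y\,(\partial_\nu\xi-\kappa\cot\Theta\,\xi),$$

$$T(\xi)=\max_v\,[2\langle v,\xi\rangle-K(v)].$$

After integration by parts, Q is a symmetric form on H¹(Σ). The maximizer in T is the potential of ξ. The eigenvalues of Eq. (2) are the min–max values of Q/T, with the constraint ⟨1,ξ⟩ = 0 when m = 0.

Differentiating Eq. (1) gives two exact identities, which express vertical and horizontal translation:

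$$L_m\cos\psi=1+\frac{m^2\cos\psi}{r^2},\qquad L_m\sin\psi=\frac{(m^2-1)\sin\psi}{r^2}.\tag{B1}$$

Let u_j = |sin ψ| on side j, and u_j = 0 on the other side. Its kink at the crest has size ζ₀. By (B1),

$$Q(u_j,y)=(m^2-1)\langle u_j/r^2,y\rangle+\Big[\varrho\kappa\frac{\sin\alpha}{\sin\Theta}\,y\Big]_{r_j}.$$

Hence Q(u_j) = ϱ_j h₀G_j(1 + O(ε)) and Q(u_i,u_o) = 0.

Now let y vanish at both ends. The function U = cos ψ + (1 + |cot Θ|)|sin ψ| is bounded above and below by positive constants. It satisfies L_mU = 1 + O(k²), apart from the negligible kink. Therefore

$$Q(y)=\int\big[U^2(y/U)_s^2+y^2L_mU/U\big]\varrho\,ds\asymp\|y\|_{H^1}^2 .$$

The cross term Q(u_j,y) is O(k²)‖y‖_{H¹}, and k²/√G ≤ k. Every ξ has the form y + Σc_ju_j, so

$$Q(\xi)\asymp\|y\|_{H^1}^2+G\sum_jc_j^2 .\tag{B2}$$

Thus Q > 0 for m = 0. Since Q increases with m, stability follows for every m.

### C. Trial displacements

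Problem (5) is K₀ = λ̂C₀, where

$$K_0(f)=\int_{a_i}^{a_o}h\Big(f'^2+\frac{m^2f^2}{r^2}\Big)\varrho\,dr,\qquad C_0(f)=\int_{a_i}^{a_o}f^2\varrho\,dr+\sum_j\frac{\varrho_jh_jf_j^2}{G_j}.$$

For m = 0 we take f to be C₀-orthogonal to constants, so that f has a zero. The one-dimensional Poincaré and Sobolev inequalities give

$$k\|f\|+k^{1/2}\sup|f|\lesssim K_0(f)^{1/2}.\tag{C1}$$

Thus C₀ ≲ K₀/(kG). Test functions vanishing at the walls give an upper bound on the eigenvalues, so kG ≲ λ̂_n ≲ k² for the nonzero eigenvalues with n ≤ N.

Fix n and set Λ = Mλ̂_n, where M ≥ 1 is a constant chosen in Sec. E. Let 𝓔 be the span of the eigenfunctions with 0 < λ̂ ≤ Λ. Let A multiply each eigenfunction by its eigenvalue.

Take f ∈ 𝓔 with K₀(f) = 1, and put p = Af and δ_j = ∂_νf(a_j). With Δ_m f = f″ + f′/r − m²f/r², we have

$$p=-h\Delta_mf-h'f',\qquad p_j=G_j\delta_j .$$

Since K₀(p) ≤ Λ², this equation and (C1) give, for l = 0, 1, 2,

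$$\|f^{(l)}\|\lesssim k^{l-1},\qquad \sup|f^{(l)}|\lesssim k^{l-1/2}.\tag{C2}$$

The same bounds hold for p/Λ. Extend f and p linearly beyond the walls, and define

$$\xi_f=p\cos\psi+\sum_j\delta_ju_j .$$

We claim that, for any χ(r) obeying the supremum bounds in (C2),

$$K(f)=1+O(k^2),\qquad \langle\chi,\xi_f\rangle=K_0(\chi,f)+O(k^2).\tag{C3}$$

For the first statement, K(f) − K₀(f) integrates F = f′² + m²f²/r² against the difference between the true and reduced volume distributions. On each side, that difference has zero total mass and decays exponentially away from the rim. Since |F′| ≲ k², the statement follows.

For the second, use cos ψ ds = dr and p_j = δ_j tan α + O(k^{5/2}) to get

$$\langle\chi,p\cos\psi\rangle=\int_{a_i}^{a_o}\chi p\,\varrho\,dr+\sum_j\varrho_j\chi_j\delta_j|r_j-a_j|\tan\alpha+O(k^2).$$

Next, sin ψ ds = dζ, and ∫(r − a_j)dζ = O(ε) on side j by (A2). Taylor expansion about a_j therefore gives

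$$\langle\chi,u_j\rangle=\varrho_j\chi_jh(r_j)+O(k^{3/2}).$$

Since h(r_j) + |r_j − a_j| tan α = h_j, the contributions sum to C₀(χ,p) + O(k²). Finally, C₀(χ,p) = K₀(χ,f).

For m = 0, taking χ = k^{−1/2} gives ⟨1,ξ_f⟩ = O(k^{5/2}). We subtract an O(k^{5/2}) multiple of u_o to enforce the volume constraint. This changes none of the stated estimates.

### D. Residuals

*Pressure.* Let 𝓡_f(y) = Q(ξ_f,y) − ⟨p,y⟩. By (B1),

$$\mathcal R_f(y)=\Big\langle 3p'\kappa\sin\psi\cos\psi+\frac{m^2-1}{r^2}\sum_j\delta_ju_j+D,\;y\Big\rangle+\sum_j[\varrho\,y\,e_j]_{r_j},$$

where

$$D=\frac{m^2p\cos\psi}{r^2}-\cos^3\psi\Big(p''+\frac{p'}r\Big),\qquad e_j=\pm p'\cos^2\psi+\frac{\kappa\cos\alpha}{\sin\Theta}(\delta_j\tan\alpha-p).$$

The upper sign refers to the outer side. We have ‖D‖ ≲ Λk and sup|D| ≲ Λk^{3/2}. The wall condition gives

$$\delta_j\tan\alpha-p(r_j)=-\frac{\delta_j\sigma_*(m^2-1)}{a_j^2}\mp p'|r_j-a_j|.$$

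If y vanishes at both ends, then |𝓡_f(y)| ≲ (Λk^{1/2} + k^{5/2})‖y‖_{H¹}.

For y = u_j, the leading terms cancel:

- The coefficient of ±ϱ_jp′ is sin³Θ + cos²Θ sin Θ − h₀|r_j − a_j| + O(ε), which is O(ε) by (A2).
- The coefficient of ϱ_jδ_j(m² − 1)/a_j² is ∫sin²ψ ds − h₀σ_\* + O(ε), which is O(ε) by (A1).

Hence |𝓡_f(u_j)| ≲ Λk^{3/2} + εk^{5/2}. The displayed formula also gives |𝓡_f(p cos ψ)| ≲ Λk². Using (B2) and kG ≲ Λ ≲ k², we obtain

$$|\mathcal R_f(y)|\lesssim k\Lambda^{1/2}Q(y)^{1/2}\ \text{ for all }y,\qquad |\mathcal R_f(\xi_f)|\lesssim\Lambda E.\tag{D1}$$

*Flow.* For v ∈ H¹(Ω), define a function Πv(r) as follows. Beyond a fixed distance from the walls it is the vertical mean of v. At a_j it equals ⟨v,u_j⟩/⟨1,u_j⟩. It is linear in between and constant outside the walls.

Cut Ω into convex pieces of size comparable to one. The Poincaré and trace inequalities on these pieces, with the exponential decay of u_j, give

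$$\|v-\Pi v\|_{L^2(\Omega)}+\|v-\Pi v\|_{L^2(\partial\Omega)}+K_0(\Pi v)^{1/2}\lesssim K(v)^{1/2}.\tag{D2}$$

For m = 0, add a constant to v so that (C1) applies to Πv.

Let 𝓢_f(v) = K(f,v) − ⟨v,ξ_f⟩. Green's formula gives

$$\mathcal S_f(v)=\langle f'\sin\psi-\xi_f,v\rangle-\int_{\rm bottom}h'f'v\,\varrho\,dr-\int_\Omega v\,\Delta_mf\,\varrho\,dr\,dz .$$

All three densities have L² norm O(k). Replacing v by Πv therefore costs O(k)K(v)^{1/2}.

For a function of r alone, the densities cancel by p = −hΔ_m f − h′f′, except for terms of size k^{3/2} that decay exponentially away from the rims. Since sup|Πv| ≲ k^{−1/2}K(v)^{1/2},

$$|\mathcal S_f(v)|\lesssim kK(v)^{1/2}.\tag{D3}$$

Now T(ξ_f) equals 2⟨f,ξ_f⟩ − K(f) plus the squared dual norm of 𝓢_f. Combining (C3), (D1) and (D3) gives

$$T(\xi_f)=1+O(k^2),\qquad Q(\xi_f)=K_0(Af,f)+O(\Lambda E).\tag{D4}$$

### E. Proof of the error bound

We follow the classical principle that residuals enter eigenvalues quadratically [11]. Equation (D4) and the min–max principle give λ_n ≤ λ̂_n + CΛE.

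For the lower bound, let y be T-orthogonal to every ξ_f with f ∈ 𝓔. Let φ be its potential, so that K(φ) = T(y). We first show that

$$Q(y)\ge c\Lambda T(y),\tag{E1}$$

with c independent of M. Split y as in (B2) and apply Cauchy–Schwarz and (D2):

$$T(y)=\langle\phi,y\rangle\lesssim Q(y)^{1/2}\,[C_0(\Pi\phi)+K(\phi)]^{1/2}.$$

The constant here does not involve M. The component of Πφ orthogonal to 𝓔 contributes at most CK(φ)/Λ to C₀, again with C independent of M.

For normalized f ∈ 𝓔, the definition of Π, (C2) and (D2) give

$$K_0(f,\Pi\phi)=C_0(p,\Pi\phi)=\langle\phi,\xi_f\rangle+O(k)K(\phi)^{1/2}.$$

The term ⟨φ,ξ_f⟩ vanishes by orthogonality. The component of Πφ in 𝓔 thus contributes O(k/G)K(φ) to C₀, with a constant depending on M. Since Λk/G = O(k), this is smaller than K(φ)/Λ for small k. This proves (E1). We now fix M = max(1, 2/c), and then k₀.

Orthogonality also gives ⟨p,y⟩ = K(p,φ) = 𝓢_p(φ). By (D1), (D3) and (E1), for every f ∈ 𝓔,

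$$|Q(\xi_f,y)|\lesssim k\Lambda^{1/2}K_0(f)^{1/2}Q(y)^{1/2}.$$

Every admissible displacement is uniquely of the form ξ = ξ_f + y. Require f to be orthogonal to the eigenfunctions of index below n. For 0 ≤ λ ≤ λ̂_n, (E1) gives λT(y) ≤ Q(y)/2. Absorbing the cross term by Young's inequality yields

$$Q(\xi)-\lambda T(\xi)\ge(\hat\lambda_n-\lambda-C\Lambda E)\,K_0(f).$$

The min–max principle gives λ_n ≥ λ̂_n − CΛE. Since Λ = Mλ̂_n, Eq. (7) follows. ∎

### F. Elementary forms

By (C1), dropping the integral from C₀ changes each 1/λ̂ by O(k⁻²). The remaining rank-two problem involves only the minimum of K₀ for given wall values.

For h = h₀, the minimizers are combinations of r^{±m}, or of 1 and ln r when m = 0. Their energy is concentrated within O(1/k) of the walls, where |h − h₀| ≲ ε + α/k. As trial functions for the true h, they have energy error and residual of this relative order. Replacing h by h₀ therefore changes the minimum by a relative O(ε + α/k).

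The resulting problem is

$$\lambda f_o=mg_o\Big(f_o\coth mL-\frac{f_i}{\sinh mL}\Big),$$

together with the same equation with i and o exchanged. Its roots are Eq. (8), and the nonzero ones are of order kG. The total relative error is O(G/k + ε + α/k + E) = O(k + α/k).

For sloshing, fix m and let α ≪ ε. Replacing h by h₀ costs a relative O(α/ε). Imposing f_i = f_o = 0 is a constraint of codimension two, so interlacing gives λ̂_n ≍ ε² for 2 ≤ n ≤ N. The wall condition is then f = 0 up to a relative O(α/ε). Equation (6) reduces to

$$J_m(qa_i)Y_m(qa_o)=J_m(qa_o)Y_m(qa_i),\qquad \lambda=h_0q^2 .$$

Its roots are simple, so they move by a relative O(α/ε). Sturm comparison applied to √r f gives Eq. (10).
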